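\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}

\title[Isometric embeddings into Heisenberg groups: a short proof]{Isometric Embeddings into Heisenberg Groups:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, F\"assler and Sobrino proved that an isometric embedding of a Euclidean space or a Heisenberg group into a Heisenberg group, both with homogeneous distances, is a homogeneous homomorphism up to a left translation, provided that the infinite geodesics of the target are lines. We derive this theorem from one commutator identity and the triangle inequality. Unlike the earlier proofs, ours uses neither the continuity nor the comparability of homogeneous distances. The same identity shows, without Pontryagin's maximum principle, that the hypothesis is equivalent to strict convexity of the projected norm.
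\end{abstract}

\maketitle

\section{Introduction}

A map that preserves distances is often forced to preserve algebraic structure as well. For real normed spaces this happens if the map is onto, by the Mazur--Ulam theorem, and also if the target is strictly convex, see J.\ A.\ Baker \cite{Ba}. Both statements have counterparts for the Heisenberg groups $\HH^n$. The first is contained in the work of V.\ Kivioja and E.\ Le Donne on nilpotent metric groups \cite{KLD}. The second, due to Z.\ M.\ Balogh, K.\ F\"assler and H.\ Sobrino \cite[Theorems 1.1 and 4.1]{BFS}, is the subject of this note.

\begin{thm}\label{t:intro}
Equip $\G\in\{\R^m,\HH^m\}$ and $\HH^n$ with arbitrary homogeneous distances, and suppose that all infinite geodesics of $\HH^n$ are straight lines. Then each isometric embedding $f:\G\to\HH^n$ is a homogeneous homomorphism followed by a left translation.
\end{thm}

By hypothesis $f$ sends horizontal lines to horizontal lines. The difficulty is to see that the direction of the image does not depend on the base point of the line. In \cite{BFS} this is done by estimates in coordinates, which rest on the bi-Lipschitz equivalence of all homogeneous distances. The horizontal and vertical components of $f$ are then determined one at a time, with separate arguments for $\R^m$ and $\HH^m$. The shortest earlier proof that we know is E.\ Hakavuori's \cite[Lemma 6.1 and Proposition 6.2]{H}, which is valid in all stratified groups. He characterizes parallel lines by the sublinear growth of their distance, applies this criterion in the source and in the target, and concludes because horizontal elements generate the group. The criterion is obtained by blowing down and passing to the limit inside the distance. It therefore depends on the continuity of homogeneous distances in the manifold topology. This is not among the axioms, but a theorem of Le Donne and S.\ Rigot \cite[Proposition 2.26 and Corollary 2.28]{LDR}.

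We keep the outline of these proofs, including the idea of comparing linear with sublinear growth, and simplify the central step. It becomes a single use of the triangle inequality, displayed in \eqref{eq:key}: the distance between two candidate directions, multiplied by $s$, is $O(\sqrt s)$. This removes the blow-down, the criterion for parallelism, and the theorems on continuity and comparability. What remains is a proof from the axioms of a homogeneous distance, which quotes no other result and involves no topology on either group.

The commutator identity behind this estimate also tells us when Theorem \ref{t:intro} applies.

\begin{thm}\label{t:convex}
Let $N$ be a homogeneous norm on $\HH^n$. All infinite geodesics of the associated distance are straight lines if and only if the norm $z\mapsto N(z,0)$ on $\R^{2n}$ is strictly convex.
\end{thm}

The case $n=1$ and the necessity of strict convexity were proved in \cite{BFS}, where the general statement was conjectured. It was established by Balogh and A.\ Calogero \cite{BC} and extended to step two by Hakavuori \cite{H}. Both papers pass to a sub-Finsler distance and analyze the extremals of Pontryagin's maximum principle. Our proof takes about a page and uses neither tool. Thus the sharp form of Theorem \ref{t:intro}, in which only strict convexity is assumed, becomes elementary too.

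\medskip
\noindent\textbf{Structure.} Section \ref{s:prelim} fixes notation and records the commutator identity. Theorem \ref{t:intro} is proved in Section \ref{s:main}. Section \ref{s:sc}, which is not needed for that proof, contains the proof of Theorem \ref{t:convex}. We comment on the scope of the argument in Section \ref{s:final}.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}

We use the conventions of \cite{BFS}. Let $J$ be the linear map $(x,y)\mapsto(-y,x)$ of $\R^n\times\R^n=\R^{2n}$, and put $\omega(z,w):=\langle z,Jw\rangle$. The group $\HH^n$ is $\R^{2n}\times\R$ with product and dilations
\[
(z,t)\ast(z',t'):=(z+z',\,t+t'+2\omega(z,z')),\qquad \delta_s(z,t):=(sz,s^2t),\quad s>0.
\]
The neutral element is $e=(0,0)$, the inverse of $p$ is $-p$, the dilations are automorphisms, and the elements $(0,t)$ are central. Elements of the form $v=(w,0)$ are called \emph{horizontal}. For these we write $sv:=(sw,0)$, $s\in\R$, so that $sv=\delta_sv$ if $s>0$. Multiplying out gives the commutator identity
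\begin{equation}\label{eq:comm}
v^{-1}\ast p\ast v=p\ast(0,4\omega(z,w))\qquad\text{for }p=(z,t),\ v=(w,0).
\end{equation}
In $\R^m$ we let $\ast$ be addition, we set $\delta_sx:=sx$, and we call every element horizontal. A homomorphism between two of these groups is \emph{homogeneous} if it commutes with the dilations.

\begin{definition}
A \emph{homogeneous norm} on $\G\in\{\R^m,\HH^m\}$ is a function $N:\G\to[0,\infty)$ that vanishes exactly at $e$ and satisfies
\[
N(p^{-1})=N(p),\qquad N(p\ast q)\le N(p)+N(q),\qquad N(\delta_sp)=sN(p).
\]
The associated \emph{homogeneous distance} is $d(p,q):=N(p^{-1}\ast q)$.
\end{definition}

Directly from the definition, $d(p\ast sv,p\ast s'v)=|s-s'|N(v)$ for horizontal $v$. In a Heisenberg group we also have $N(0,t)=\kappa\sqrt{|t|}$, where $\kappa:=N(0,1)>0$.

\begin{lemma}\label{l:comm}
Let $d$ be a homogeneous distance on $\G\in\{\R^m,\HH^m\}$ and let $p\in\G$.
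\begin{enumerate}
\item[(i)] For every horizontal $v$ we have $d(sv,p\ast sv)=O(\sqrt s)$ as $s\to+\infty$.
\item[(ii)] The element $p$ is a product of horizontal elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial in $\R^m$. In $\HH^m$, let $p=(z,t)$ and $v=(w,0)$. By \eqref{eq:comm},
\[
d(sv,p\ast sv)=N\big(p\ast(0,4s\,\omega(z,w))\big)\le N(p)+2\kappa\sqrt{s\,|\omega(z,w)|},
\]
which is (i). Since $\omega\ne0$, identity \eqref{eq:comm} also shows that $(0,t)$ is the commutator of two horizontal elements. As $p=(z,0)\ast(0,t)$, we obtain (ii).
\end{proof}

\subsection{Geodesics and lines}

An \emph{infinite geodesic} in a metric space is an isometric embedding of $\R$. The following property was introduced in \cite{BFS}.

\begin{definition}
A homogeneous distance on $\HH^n$ has the \emph{geodesic linearity property} if each infinite geodesic has the form $\gamma(s)=\gamma(0)\ast sv$ with $v$ horizontal.
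\end{definition}

Such curves are straight lines in $\R^{2n+1}$. Conversely, the next lemma shows that this property follows from the seemingly weaker hypothesis of Theorem \ref{t:intro}. The equivalence is noted in \cite{BFS}, and we verify it only to keep the account self-contained. For $p=(z,t)$ we have $(0,2t)=\delta_2(p)\ast p^{-1}\ast p^{-1}$. Hence $\kappa\sqrt{2|t|}\le4N(p)$, that is,
\begin{equation}\label{eq:vertical}
|t|\le 8\kappa^{-2}N(z,t)^2.
\end{equation}

\begin{lemma}\label{l:lines}
Let $\gamma(s)=(z(s),t(s))$ be an infinite geodesic for a homogeneous distance on $\HH^n$. If $z(\R)$ lies in a line, then $\gamma(s)=\gamma(0)\ast sv$ with $v$ horizontal.
\end{lemma}

\begin{proof}
After a left translation, $\gamma(0)=e$. All $z(s)$ are then multiples of one vector, so $\gamma(s)^{-1}\ast\gamma(s')=\gamma(s')-\gamma(s)$. By \eqref{eq:vertical}, $|t(s')-t(s)|\le8\kappa^{-2}|s'-s|^2$, and so $t\equiv0$. Thus $v:=\gamma(1)$ is horizontal and $\gamma(s)=\varphi(s)v$, where $\varphi:\R\to\R$ preserves distances and fixes $0$ and $1$. Such a map is the identity.
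\end{proof}

\section{The main result}\label{s:main}

By Lemma \ref{l:lines}, Theorem \ref{t:intro} is equivalent to the following statement, which is \cite[Theorem 4.1]{BFS}. We do not need to assume that $m\le n$.

\begin{thm}\label{t:main}
Let $d_1$ be a homogeneous distance on $\G\in\{\R^m,\HH^m\}$, and let $d_2$ be a homogeneous distance on $\HH^n$ with the geodesic linearity property. If $f:(\G,d_1)\to(\HH^n,d_2)$ is an isometric embedding, then $p\mapsto f(e)^{-1}\ast f(p)$ is a homogeneous homomorphism.
\end{thm}

\begin{proof}
We may assume that $f(e)=e$. Fix $p\in\G$ and a horizontal $v\neq e$. Up to a linear change of parameter, $s\mapsto f(p\ast sv)$ and $s\mapsto f(sv)$ are infinite geodesics. Hence there are horizontal $a,b\in\HH^n$ with
\[
f(p\ast sv)=f(p)\ast sa,\qquad f(sv)=sb,\qquad s\in\R.
\]
Since $f$ is isometric, $d_2(f(p)\ast sa,sb)=d_1(p\ast sv,sv)$. The triangle inequality and Lemma \ref{l:comm}(i) now give, as $s\to+\infty$,
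\begin{equation}\label{eq:key}
s\,d_2(a,b)=d_2(sa,sb)\le d_2(sa,f(p)\ast sa)+d_1(p\ast sv,sv)=O(\sqrt s).
\end{equation}
Therefore $a=b=f(v)$. We have shown that
\begin{equation}\label{eq:step}
f(p\ast\delta_sv)=f(p)\ast\delta_sf(v)\qquad\text{for all $p\in\G$, all horizontal $v$ and all $s>0$,}
\end{equation}
the case $v=e$ being trivial.

By Lemma \ref{l:comm}(ii), any $q\in\G$ is a product $v_1\ast\dots\ast v_k$ of horizontal elements. Applying \eqref{eq:step} $k$ times, we get
\[
f(p\ast\delta_sq)=f(p)\ast\delta_s\big(f(v_1)\ast\dots\ast f(v_k)\big).
\]
The choice $p=e$, $s=1$ identifies the product in brackets as $f(q)$. Thus $f(p\ast\delta_sq)=f(p)\ast\delta_sf(q)$ for all $p,q\in\G$ and $s>0$. For $s=1$ this says that $f$ is a homomorphism, and for $p=e$ that it is homogeneous.
\end{proof}

\section{Strict convexity of projected norms}\label{s:sc}

In this section $N$ is a homogeneous norm on $\HH^n$ with distance $d$, and $\|z\|:=N(z,0)$. The first lemma is \cite[Proposition 2.8 and Lemma 2.9]{BFS}, here proved without continuity of $N$.

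\begin{lemma}\label{l:proj}
We have $\|z\|\le N(z,t)$ for all $(z,t)\in\HH^n$, and $\|\cdot\|$ is a norm on $\R^{2n}$.
\end{lemma}

\begin{proof}
For $k\in\mathbb{N}$, the identity $(kz,0)=(z,t)^k\ast(0,-kt)$ yields $k\|z\|\le kN(z,t)+\kappa\sqrt{k|t|}$. Dividing by $k$ and letting $k\to\infty$ gives the inequality. It implies
\[
\|z+w\|\le N\big((z,0)\ast(w,0)\big)\le\|z\|+\|w\|,
\]
and the other properties of a norm are immediate.
\end{proof}

We now read \eqref{eq:comm} with a distant point $p$ and a short $v$: conjugation then produces a prescribed vertical displacement at almost no cost. This way of correcting a vertical error is used by G.\ P.\ Leonardi and R.\ Monti \cite{LM} and by Hakavuori and Le Donne \cite[Section 2.2]{HLD}. The latter deduce, in any sub-Finsler Carnot group, that the projection of an infinite geodesic is a geodesic or stays within bounded distance of a hyperplane. In $\HH^n$ a single distant point suffices for the correction, and the first alternative always holds.

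\begin{proposition}\label{p:projection}
If $\gamma(s)=(z(s),t(s))$ is an infinite geodesic in $(\HH^n,d)$, then $s\mapsto z(s)$ is an infinite geodesic in $(\R^{2n},\|\cdot\|)$.
\end{proposition}

\begin{proof}
After a shift of the parameter and a left translation, it suffices to show that $\|z(-\ell)\|=\ell$ when $\gamma(0)=e$ and $\ell>0$. Write $\gamma(-\ell)^{-1}=(\zeta,\tau)$, so that $\zeta=-z(-\ell)$. Lemma \ref{l:proj} gives $\|\zeta\|\le\ell$. For the reverse inequality, put $(z_k,t_k):=\gamma(k)$, $k\in\mathbb{N}$.

The sequence $(z_k)$ is unbounded. Indeed, $\gamma(k)^{-1}\ast\gamma(k+1)$ has norm $1$, so \eqref{eq:vertical} gives
\[
|t_{k+1}-t_k-2\omega(z_k,z_{k+1})|\le8\kappa^{-2}.
\]
If $(z_k)$ were bounded, we would have $t_k=O(k)$, and therefore
\[
k=N(z_k,t_k)\le\|z_k\|+\kappa\sqrt{|t_k|}=O(\sqrt k),
\]
which is absurd.

We may thus pass to a subsequence along which $z_k\neq0$ and $|z_k|\to\infty$, where $|\cdot|$ is the Euclidean norm. Set
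\[
w_k:=-\frac{\tau\,Jz_k}{4|z_k|^2},\qquad v_k:=(w_k,0).
\]
Then $w_k\to0$ and $4\omega(z_k,w_k)=\tau$. By \eqref{eq:comm},
\[
\gamma(-\ell)^{-1}\ast\gamma(k)=(\zeta,0)\ast\gamma(k)\ast(0,\tau)=(\zeta,0)\ast v_k^{-1}\ast\gamma(k)\ast v_k.
\]
Taking norms yields $\ell+k\le\|\zeta\|+k+2\|w_k\|$. As $\|\cdot\|$ is a norm on $\R^{2n}$, we have $\|w_k\|\to0$, and so $\ell\le\|\zeta\|$.
\end{proof}

Recall that $\|\cdot\|$ is \emph{strictly convex} if $\|u+w\|<2$ for any two distinct unit vectors $u$ and $w$.

\begin{proof}[Proof of Theorem \ref{t:convex}]
Assume that $\|\cdot\|$ is strictly convex, and let $\gamma(s)=(z(s),t(s))$ be an infinite geodesic. Let $s\in\R$ and $h>0$. By Proposition \ref{p:projection}, the vectors $z(s+h)-z(s)$ and $z(s)-z(s-h)$ have norm $h$ and their sum has norm $2h$, so they are equal. Hence the continuous map $s\mapsto z(s)$ preserves midpoints and is affine. By Lemma \ref{l:lines}, $\gamma$ is a straight line.

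For the converse we lift a broken line, as in \cite[Proposition 3.14]{BFS}. Suppose that $u\ne w$ are unit vectors with $\|u+w\|=2$. If $\alpha\ge\beta\ge0$, then
\[
\|\alpha u+\beta w\|\ge\alpha\|u+w\|-(\alpha-\beta)=\alpha+\beta,
\]
and by symmetry $\|\alpha u+\beta w\|\ge\alpha+\beta$ for all $\alpha,\beta\ge0$. Define $\gamma(s):=(su,0)$ for $s\le0$ and $\gamma(s):=(sw,0)$ for $s\ge0$. This curve is isometric on each of the two half-lines, and Lemma \ref{l:proj} gives
\[
\alpha+\beta\le\|\alpha u+\beta w\|\le d(\gamma(-\alpha),\gamma(\beta))\le\alpha+\beta.
\]
So $\gamma$ is an infinite geodesic with a corner at $e$.
\end{proof}

\section{Final comments}\label{s:final}

The proof of Theorem \ref{t:main} uses the special form of the two groups only through Lemma \ref{l:comm}. That lemma holds in every stratified group of step at most two: the horizontal elements generate, and the commutator of $p$ with $sv$ is the image under $\delta_{\sqrt s}$ of the commutator of $p$ with $v$. The proof therefore applies unchanged to such groups. For higher step we refer to \cite[Proposition 6.2]{H}.

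Once the images of horizontal lines are known, \eqref{eq:key} needs only an upper bound for distances. Consequently, for arbitrary homogeneous distances, every Lipschitz map $\G\to\HH^n$ that takes each curve $s\mapsto p\ast sv$ with $v$ horizontal to a curve of the same form, possibly constant, is a homogeneous homomorphism followed by a left translation. Some growth condition is indispensable here. For a fixed $w\in\R^{2n}\setminus\{0\}$, the map $\HH^m\to\HH^n$, $(z,t)\mapsto(tw,0)$, fixes $e$ and acts on these curves in the required way, but it is not a homomorphism.

\end{document}
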